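# ON THE INSTABILITY OF GENERIC STEADY SPACE-PERIODIC HYDRODYNAMIC AND MAGNETOHYDRODYNAMIC SYSTEMS TO LONG-PERIOD PERTURBATIONS

Claude

*Autonomous unpublished manuscript*

It is proved that at any viscosity a generic three-dimensional steady space-periodic flow is unstable to long-period perturbations of the velocity. Generic MHD states are proved unstable at all sufficiently small amplitudes. At arbitrary amplitude they are unstable unless two conics, determined by the mean electromotive force, have four real common points. The remaining case is not settled, but is reduced to a question of linear algebra.

## 1. Introduction

Planetary magnetic fields and flows often have a scale much larger than that of the motions feeding them. A tractable model of this is a steady periodic state perturbed on a scale $1/\epsilon$ times its period. Zheligovsky [2005] expanded the perturbation modes of such MHD states in powers of $\epsilon$. In the absence of a centre of symmetry the leading term is governed by a first-order operator, that of the $\gamma$-effect (the combined $\alpha$-effect).

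That paper concludes that states in general position are unstable, because the leading eigenvalues change sign with the wave vector. As its Section 3 notes, this gives only an alternative: either some modes grow, or all of them oscillate at leading order. Oscillation cannot be dismissed by counting parameters, since for a fixed wave vector it is an open property. Here we exclude it, by using the topology of the sphere of wave vectors.

A *state* is a pair $U=(V,H)$ of smooth real solenoidal $2\pi$-periodic fields on $\mathbb R^3$ with zero means. It is kept steady by a suitable body force and external currents. Its perturbation modes satisfy
$$\nu\Delta v-(V\cdot\nabla)v-(v\cdot\nabla)V+(H\cdot\nabla)h+(h\cdot\nabla)H-\nabla p=\lambda v,\tag{1.1}$$
$$\eta\Delta h+\nabla\times(V\times h+v\times H)=\lambda h,\qquad \nabla\cdot v=\nabla\cdot h=0,\tag{1.2}$$
where $\nu,\eta>0$ are fixed. In the *hydrodynamic problem* $H=h=0$.

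We call a state *unstable* if there is $c_0>0$ such that, for every sufficiently large integer $N$, it has a $2\pi N$-periodic mode with $\operatorname{Re}\lambda\ge c_0/N$. A property is *generic* if it holds on a set of states that is open in the uniform norm and dense in $C^\infty$. The tensor $\Gamma(U)$ of the $\gamma$-effect, its $3\times3$ blocks $\alpha,\beta$, and strict hyperbolicity are defined in Section 2.

**Theorem 1.** *In the hydrodynamic problem a generic flow $V$ is unstable. For each $V$ in this generic set, $sV$ is unstable for all $s>0$ apart from finitely many values in each bounded interval.*

Thus a generic flow is unstable at almost every Reynolds number, including all sufficiently small ones.

**Theorem 2.** *For a generic MHD state $U$ there is $s_0>0$ such that $sU$ is unstable for $0<s<s_0$.*

**Theorem 3.** *A generic MHD state, of any amplitude, is unstable unless $\Gamma(U)$ is strictly hyperbolic. In the latter case the projective conics $w\cdot\alpha w=0$ and $w\cdot\beta w=0$ have four real common points.*

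For example, a generic state is unstable whenever some linear combination of these two quadratic forms is definite. The 30 coefficients of the mean stress do not enter this criterion.

**Theorem 4.** *If no strictly hyperbolic tensor exists, a generic MHD state is unstable for all $\nu,\eta$. If one exists, then for $\nu=\eta$ there is a non-empty open set of states with no growing mode of any period $2\pi N$.*

We do not know whether strictly hyperbolic tensors exist. So the assertion of generic instability is proved in full for flows, but only in part for MHD states.

For kinematic dynamos, instability of almost all periodic flows goes back to Roberts [1970], whose analytic continuation from small Reynolds numbers we borrow. Further rigorous results on the magnetic $\alpha$-effect are in [Vishik, 1987; Gérard-Varet, 2005; Bouya, 2011; Coti Zelati, Sorella, Villringer, 2025]. They concern magnetic perturbations of states with $H=0$. The hydrodynamic analogue, the AKA effect, was found by Frisch, She and Sulem [1987] in a time-dependent example; see also [Cameron, Alexakis, Brachet, 2016]. For steady flows it vanishes at the lowest order in the Reynolds number, so the next order is needed below. Coupled tensors for $H\ne0$ were computed by Courvoisier, Hughes and Proctor [2009]. Long-wave instability of shear flows [Meshalkin, Sinai, 1961; Feola, Franzoi, Montalto, Peña, 2026] is a different, second-order effect. The idea that topology forces multiple characteristics is that of [Lax, 1982; Friedland, Robbin, Sylvester, 1984].

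## 2. The limit operator

**1.** Let $\langle\cdot\rangle$ be the mean over the periodicity cell, $a\odot b$ the traceless part of $a\otimes b+b\otimes a$, and $\Lambda(v,h)=(\nu v,\eta h)$. For $u=(v,h)$ put
$$Q(U,u)=(V\odot v-H\odot h,\ V\times h+v\times H).$$
The values of $Q$ lie in the 8-dimensional space $Y$ of pairs $(\sigma,E)$, where $\sigma$ is a symmetric traceless matrix and $E$ is a vector.

For $\xi\ne0$ let $P_\xi$ be the orthogonal projection onto $\xi^\perp$, and set
$$W_\xi=\xi^\perp\oplus\xi^\perp,\qquad D(\xi)(\sigma,E)=(-P_\xi\sigma\xi,\ \xi\times E),\qquad D(0)=0.$$
The map $D(\xi):Y\to W_\xi$ is onto.

Consider Bloch modes $e^{i\kappa\cdot x}u(x)$, with $u$ periodic and $\kappa\in[-\frac12,\frac12]^3$. In terms of Fourier coefficients, (1) reads
$$(\lambda+|k+\kappa|^2\Lambda)\hat u(k)=iD(k+\kappa)\,\widehat{Q(U,u)}(k),\qquad k\in\mathbb Z^3,\tag{2}$$
together with solenoidality.

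Let $R_{\lambda,\kappa}$ be the Fourier multiplier equal to $i(\lambda+|k+\kappa|^2\Lambda)^{-1}D(k+\kappa)$ for $k\ne0$, and to zero for $k=0$. Let $T_{\lambda,\kappa}u=R_{\lambda,\kappa}Q(U,u)$. For $k\neq 0$ we have $|k+\kappa|\ge\frac12$. Hence, for $\operatorname{Re}\lambda>-\min(\nu,\eta)/8$, the operator $T_{\lambda,\kappa}$ is compact on $L^2$ and holomorphic in $\lambda$. Its norm and its Lipschitz constant in $(\lambda,\kappa)$ are at most $C\|U\|_\infty$.

Write $T=T_{0,0}$, and call $U$ *regular* if $I-T$ is invertible. This is the solvability of the auxiliary problems assumed in [Zheligovsky, 2005]. Whenever $I-T_{\lambda,\kappa}$ is invertible, the equations (2) with $k\ne0$ give $u=(I-T_{\lambda,\kappa})^{-1}c$, where $c=\langle u\rangle$. The remaining equation is
$$(\lambda+|\kappa|^2\Lambda)c=iD(\kappa)\Gamma_{\lambda,\kappa}c,\qquad \Gamma_{\lambda,\kappa}c=\langle Q(U,(I-T_{\lambda,\kappa})^{-1}c)\rangle,\tag{3}$$
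where $c$ lies in the complexification of $W_\kappa$ if $\kappa\ne0$. A solution $c\neq0$ of (3) gives a mode, which is smooth because $R_{\lambda,\kappa}$ gains a derivative.

**2.** The *tensor of the $\gamma$-effect* is $\Gamma(U)=\Gamma_{0,0}$. It is real and belongs to the 48-dimensional space $\mathcal T=\operatorname{Hom}(\mathbb R^6,Y)$. We write elements of $\mathcal T$ as
$$\Gamma(v,h)=\big(\sigma(v,h),\ \beta v+\alpha h\big).$$
The symbol of the limit operator is $iM(\xi)$, where $M(\xi)=D(\xi)\Gamma|_{W_\xi}$.

Call $\Gamma$ *hyperbolic* if the eigenvalues of $M(\xi)$ are real for all $\xi\ne0$. Call it *strictly hyperbolic* if they are also simple. The non-hyperbolic tensors form an open cone, and so do the strictly hyperbolic ones.

In the hydrodynamic problem we delete the magnetic components throughout. The tensors $v\mapsto\sigma(v)$ then form a 15-dimensional space $\mathcal T_0$, and $M(\xi)$ acts on $\xi^\perp$.

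**Lemma 1.** *A regular state with a non-hyperbolic tensor is unstable.*

*Proof.* The vectors $\xi$ for which $M(\xi)$ has a non-real eigenvalue form an open cone, so we can choose an integer one. Since $M(\xi)$ is real, it has an eigenvalue $\mu_0$ with $\operatorname{Im}\mu_0<0$.

Put $\kappa=\epsilon\xi$ and $\lambda=i\epsilon\mu$. For small $\epsilon$, equation (3) has a non-zero solution exactly when
$$\det\big(\mu-i\epsilon|\xi|^2\Lambda-D(\xi)\Gamma_{i\epsilon\mu,\epsilon\xi}\big)\big|_{W_\xi}=0.$$
The left side is holomorphic near $\mu_0$ and tends uniformly there to $\det(\mu-M(\xi))$. By Hurwitz's theorem it has a zero $\mu_\epsilon\to\mu_0$. The corresponding mode has $\operatorname{Re}\lambda=\epsilon(|\operatorname{Im}\mu_0|+o(1))$. Take $\epsilon=1/N$. ∎

Neither ellipticity of the limit operator nor simplicity of its eigenvalues is needed here.

**3.** The next lemma transfers algebraic properties of tensors to states.

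**Lemma 2.** *Let $\Pi$ be a polynomial on $\mathcal T$ (or $\mathcal T_0$), and let $\mathcal G$ be the set of regular states with $\Pi(\Gamma(U))\ne0$. If $\mathcal G$ is non-empty, it is open and dense. If $U\in\mathcal G$, then $sU\in\mathcal G$ for all real $s$ apart from finitely many in each bounded interval.*

*Proof.* Openness follows from the continuity of $T$ in $U$. Let $U_0\in\mathcal G$, let $U_1$ be any state, and consider the line $U_s=U_0+s(U_1-U_0)$.

The operator $T$ is compact and affine in $s$, and $I-T$ is invertible at $s=0$. By the analytic Fredholm theorem, $(I-T)^{-1}$ is meromorphic in $s\in\mathbb C$. So is $\Pi(\Gamma(U_s))$, which is non-zero at $s=0$. Thus the values of $s$ with $U_s\notin\mathcal G$ have no finite accumulation point. Letting $s\to1$ gives density, and $U_1=0$ gives the last assertion. ∎

## 3. Hyperbolicity of the γ-effect

**4.** The sets of tensors considered below are semialgebraic cones, by the Tarski–Seidenberg theorem. A semialgebraic set with empty interior lies in the zero set of a non-zero polynomial [Bochnak, Coste, Roy, 1998]. For a cone this polynomial may be taken homogeneous.

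**Lemma 3.** *The hyperbolic tensors that are not strictly hyperbolic have empty interior in $\mathcal T$. All hyperbolic tensors in $\mathcal T_0$ together have empty interior.*

*Proof.* Fix $\xi$. Since $D(\xi)$ is onto, the linear map $\Gamma\mapsto M(\xi)$ is onto $\operatorname{End}W_\xi$, and hence open. The same holds in the hydrodynamic problem.

A real matrix with real spectrum and a multiple eigenvalue is a limit of matrices with non-real eigenvalues. Indeed, make it triangular with the first two diagonal entries equal, and perturb that $2\times2$ block. Hence an interior point of the set of hyperbolic tensors is strictly hyperbolic.

In $\mathcal T_0$ there is no strictly hyperbolic tensor. The eigenline of its larger eigenvalue would be a continuous tangent line field on the sphere $|\xi|=1$, which does not exist. ∎

**5.** In the MHD problem let $\Gamma$ be strictly hyperbolic, with eigenvalues $\mu_1<\dots<\mu_4$. The unit sphere is simply connected, so each $\mu_j$ has smooth nowhere vanishing right and left eigenvectors on it. Each of the two components of such an eigenvector is a tangent vector field, and must vanish somewhere.

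**Lemma 4.** *Let $\Gamma$ be strictly hyperbolic and $\det\beta\ne0$. Suppose the conics $w\cdot\alpha w=0$ and $w\cdot\beta w=0$ meet transversally in the complex projective plane. Then all four common points are real.*

*Proof.* Let $(a,b)\in W_\xi$ be a left eigenvector for $\mu=\mu_j$, and put $w=b\times\xi$. Then
$$-a\cdot\sigma(v,h)\xi+w\cdot(\beta v+\alpha h)=\mu\,(a\cdot v+b\cdot h)\qquad\text{for all }(v,h)\in W_\xi.$$
Substituting $(w,0)$ and $(0,w)$, and using $b\cdot w=0$, we get
$$w\cdot\beta w=a\cdot(\sigma(w,0)\xi+\mu w),\qquad w\cdot\alpha w=a\cdot\sigma(0,w)\xi.\tag{4}$$
Substituting $(v,0)$ with arbitrary $v\perp\xi$, we get
$$\beta^{\mathsf T}w=\rho(\xi)\,\xi+L(\xi)a,\tag{5}$$
with a smooth scalar $\rho$ and a smooth matrix $L$.

At a zero of $a$ we have $b\ne0$, so $w\neq0$. By (4), $w$ is a real common point of the conics. By (5), $\rho\ne0$ and $\xi$ is parallel to $\beta^{\mathsf T}w$.

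Such a zero is non-degenerate. Suppose the derivative of $a$ along a tangent vector $\tau$ vanishes there. By (4) and transversality, the derivative of $w$ equals $tw$ for some scalar $t$. Differentiating (5) gives $t\rho\xi=(\partial_\tau\rho)\xi+\rho\tau$, whence $\tau=0$. By the Poincaré–Hopf theorem, $a$ therefore has at least two zeros for each $j$.

Take $j=1,2$, and suppose that zeros $(j,\xi)$ and $(j',\xi')$ give the same projective point $w$. Then $\xi'=\pm\xi$, and both left eigenvectors are multiples of $(0,\xi\times w)$. If $\xi'=\xi$, then $j'=j$. If $\xi'=-\xi$, then $M(\xi')=-M(\xi)$ gives $j'=5-j$, which is impossible. So we obtain four distinct real points. ∎

**6.** Let $\mathcal T_2\subset\mathcal T$ consist of the tensors with $\sigma(v,0)\equiv0$ and with symmetric $\alpha,\beta$. If $\nu=\eta$, we require in addition $\beta=0$. We shall see that these are the leading terms for weak states.

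**Lemma 5.** *The hyperbolic tensors have empty interior in $\mathcal T_2$.*

*Proof.* For $|\xi|=1$ we have
$$M(\xi)=\begin{pmatrix}0&B\\ C&G\end{pmatrix},\qquad \chi(\mu):=\det(\mu-M)=\det Z,\qquad Z=\mu^2-\mu G-CB.$$
Here $C$ and $G$ are traceless, $\det C=\xi\cdot(\operatorname{adj}\beta)\xi$ and $\det G=\xi\cdot(\operatorname{adj}\alpha)\xi$.

Let $\nu=\eta$, so that $C=0$. If $\det\alpha\neq0$, then $\operatorname{adj}\alpha$ has positive determinant, hence a positive eigenvalue. So $\det G>0$ for some $\xi$, and $G$ has imaginary eigenvalues.

Now let $\nu\ne\eta$, and suppose that an open set $\mathcal O\subset\mathcal T_2$ consists of hyperbolic tensors. For fixed $\xi$, the map $\Gamma\mapsto(B,C,G)$ is onto the 10-dimensional space of triples with $C,G$ traceless. If $\Gamma\in\mathcal O$ and $\mu$ is a multiple root of $\chi$, then every first variation of $\chi(\mu)$ vanishes. Otherwise a variation of one sign would produce non-real roots.

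The triples that have such a stationary multiple root form a set of dimension at most 7:

- Let $\mu\neq0$. Varying $G$ shows that $\operatorname{adj}Z$ is scalar, so $Z=0$. Then $2\mu^2=\operatorname{tr}CB$, and $(B,C)$ determines $G$ up to sign.
- Let $\mu=0$. Stationarity of $\chi(0)=\det B\det C$ gives $B=0$, or $C=0$, or that both have rank one. The first two cases have dimensions 6 and 7. In the third, the pairs $(B,C)$ form a 5-dimensional set. Those with $CB=0$ form a 4-dimensional set. For the others, $\chi'(0)=\operatorname{tr}(\operatorname{adj}(CB)\,G)=0$ is a non-trivial condition on $G$.

This is codimension at least 3, while $\xi$ has two parameters. Hence $\mathcal O$ contains a strictly hyperbolic tensor with $\det\beta\ne0$.

Let $(v_j,h_j)$ be its right eigenvectors. At a zero of $h_j$ we have $\mu_jv_j=0$ and $Cv_j=0$. Thus $\mu_j=0$ and $\det C=0$. On the sphere, the set $\det C=0$ is empty or consists of two closed curves. Along each curve zero is a simple eigenvalue, so its number $j$ is constant. At most two of the four fields $h_j$ can therefore vanish, a contradiction. ∎

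## 4. The γ-effect of weak states

**7.** To apply Lemma 2 we must show that the tensors of actual states satisfy no homogeneous polynomial relation. Small states are regular, and for them
$$\Gamma(U)=\sum_{l\ge2}\Gamma_l(U),\qquad \Gamma_l(U)c=\langle Q(U,T^{l-1}c)\rangle.$$
Writing $\partial_c=c\cdot\nabla$, we have for constant $(v,h)$
$$T(v,h)=(-\Delta)^{-1}\big(\nu^{-1}(\partial_hH-\partial_vV),\ \eta^{-1}(\partial_hV-\partial_vH)\big).\tag{6}$$

**Lemma 6.** *Each of the families of maps $c\mapsto(n\cdot c)\,e\odot e$ and $c\mapsto(n\cdot c)\,n\odot e$, where $n\perp e$, spans the 15-dimensional space of maps from $\mathbb R^3$ to symmetric traceless matrices.*

*Proof.* A linear functional on this space is a trilinear form $f(x,y;z)$, symmetric and traceless in $x,y$.

If $f$ annihilates the first family, the quadratic vector field $f(e,e;\cdot)$ is parallel to $e$. So it equals $(q\cdot e)e$ for some vector $q$. Taking the trace gives $q=0$, and hence $f=0$.

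If $f$ annihilates the second family, then likewise $f(n,\cdot\,;n)=(q\cdot n)n$. The form $f(x,y;z)-(x\cdot y)(q\cdot z)$ is then symmetric in $x,y$ and antisymmetric in $x,z$, so it vanishes. Again the trace gives $q=0$. ∎

**8.** The quadratic term $\Gamma_2$ is additive over distinct pairs of wave vectors $\pm k$. For $U=U^c\cos k\cdot x+U^s\sin k\cdot x$, formula (6) shows that $\Gamma_2(U)(v,h)=(\sigma,E)$, where
$$\sigma=\frac{k\cdot h}{2|k|^2}\Big(\frac1\nu+\frac1\eta\Big)(V^c\odot H^s-V^s\odot H^c),$$
$$E=\frac{k\cdot h}{|k|^2}\Big(\frac{V^c\times V^s}{\eta}-\frac{H^c\times H^s}{\nu}\Big)+\frac{k\cdot v}{2|k|^2}\Big(\frac1\nu-\frac1\eta\Big)(V^c\times H^s-V^s\times H^c).$$
All the vector products are parallel to $k$, so $\Gamma_2(U)\in\mathcal T_2$.

Take $e\perp k$ and make the following choices, with the unlisted amplitudes zero.

- $V^c=e$, $V^s=k\times e$ gives only $\alpha\propto k\otimes k$.
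- $V^c=H^s=e$ gives only $\sigma\propto(k\cdot h)\,e\odot e$.
- $V^c=e$, $H^s=k\times e$ gives a term $\sigma(0,h)$ and, if $\nu\ne\eta$, also $\beta\propto k\otimes k$.

Both signs are available in each case. Directions of integer vectors are dense, and each is represented by infinitely many wave vectors. By Lemma 6,
$$\Gamma_2\text{ maps the trigonometric polynomial states onto }\mathcal T_2.\tag{7}$$

**9.** The missing components appear in $\Gamma_3$. Let $k_1,k_2$ be independent integer vectors of equal length. Since $\Gamma_3$ is homogeneous of degree $-2$ in the wave vectors, we may calculate as if this length were 1.

Let $e$ be a unit normal to their plane, and let a prime denote projection onto the plane. Put
$$k_3=k_1+k_2,\quad r=|k_3|^2,\quad d=e\cdot(k_1\times k_2),\quad m=k_3/\sqrt r,\quad n=e\times m.$$
Consider the state
$$H=0,\qquad V=V'+\theta e,\qquad V'=\sum_{j=1,2}(e\times k_j)\cos k_j\cdot x,\qquad\theta=\cos k_3\cdot x.$$

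We use the identities $k_2(c\cdot k_1)-k_1(c\cdot k_2)=d\,e\times c$ and $k_2-k_1=2d\,e\times k_3/r$. Averaging the triple products of harmonics then gives
$$\langle V'(\partial_cV'\cdot\nabla\theta)\rangle=-\frac{d^2}4c',\qquad \langle V'(V'\cdot\nabla\partial_c\theta)\rangle=\frac{d^2}2(c\cdot m)m,$$
$$\langle\theta\,\nabla\times(V'\times\partial_cV')\rangle=\frac{d^2}2(c\cdot n)n.$$

The field $V'$ is planar and $-\Delta V'=V'$. Hence $(V'\cdot\nabla)V'$ is a gradient and does not contribute to $T^2$. We obtain
$$T^2(v,0)=\Big(\nu^{-2}(-\Delta)^{-1}\big(\partial_vV'\cdot\nabla\theta+r^{-1}V'\cdot\nabla\partial_v\theta\big)e,\ 0\Big),$$
$$T^2(0,h)=\Big(0,\ \eta^{-2}(-\Delta)^{-1}\big[\nabla\times(V'\times\partial_hV')+(\partial_hV'\cdot\nabla\theta-r^{-1}V'\cdot\nabla\partial_h\theta)e\big]\Big).$$
Only products containing each of the three waves once have a non-zero mean. Therefore
$$\frac4{d^2}\,\Gamma_3(v,h)=\Big(\frac1{\nu^2}\Big(-v'+\frac2r(v\cdot m)m\Big)\odot e,\ \ \frac1{\eta^2}\Big(1+\frac2r\Big)e\times h\Big).\tag{8}$$

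Rational points are dense on the unit sphere. So the linear span of these tensors contains the right side of (8) for every orthonormal frame $(m,n,e)$ and every $r\in(0,4)$. Separating the powers of $r$, we find that it contains
$$X_0=(-\nu^{-2}v'\odot e,\ \eta^{-2}e\times h),\qquad X_m=(\nu^{-2}(v\cdot m)\,m\odot e,\ \eta^{-2}e\times h),$$
and the analogous tensor $X_n$. Moreover,
$$2X_m-X_n-X_0=(3\nu^{-2}(v\cdot m)\,m\odot e,\ 0).$$
By Lemma 6 the span contains every tensor whose only non-zero part is $\sigma(v,0)$. Subtracting such a tensor from $X_0$, we get every antisymmetric $\alpha$. Together with (7), this gives all tensors with $\beta=0$.

**10.** To obtain $\beta$, take
$$V=(0,\cos x_1,\theta),\qquad H=(-\cos x_2,0,0),\qquad \theta=\cos(x_1+x_2).$$
By (6),
$$T(v,0)=\Big(\nu^{-1}\big(0,\ v_1\sin x_1,\ \tfrac12(v_1+v_2)\sin(x_1+x_2)\big),\ \ \eta^{-1}(-v_2\sin x_2,0,0)\Big).$$
Write $T^2(v,0)=(w,g)$. The means that contribute to $\langle V\times g+w\times H\rangle$ are
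$$\langle g_3\cos x_1\rangle=\frac{v_2}{4\eta^2}-\frac{v_1+v_2}{8\nu\eta},\qquad \langle\theta g_1\rangle=-\langle\theta g_2\rangle=\frac{v_2}{8\eta^2}+\frac{v_1}{8\nu\eta},\qquad\langle w_3\cos x_2\rangle=\frac{v_1-v_2}{8\nu^2}.$$
Thus the block $\beta$ of $\Gamma_3$ is given by
$$8\beta=\begin{pmatrix}0&3\eta^{-2}-(\nu\eta)^{-1}&0\\ (\nu\eta)^{-1}-\nu^{-2}&\eta^{-2}+\nu^{-2}&0\\0&0&0\end{pmatrix}.$$

Its trace and its symmetric traceless part are non-zero. So is its antisymmetric part, since
$$8(\beta_{12}-\beta_{21})=2\eta^{-2}+(\eta^{-1}-\nu^{-1})^2.$$
These three parts lie in inequivalent irreducible representations of $SO(3)$. Hence the rotated copies of $\beta$ span all $3\times3$ matrices. Rational rotations are dense, and after an integer dilation they take periodic states to periodic states.

**11.** We now combine the above states.

**Lemma 7.** *For every $\Gamma_*\in\mathcal T$ there are states $U_t$, tending to zero as $t\to+0$, such that $t^{-3}\Gamma(U_t)\to\Gamma_*$. The same holds for $\mathcal T_0$ in the hydrodynamic problem.*

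*Proof.* By paragraphs 8–10,
$$\Gamma_*=\Gamma_2(A)+\sum_{j=1}^J\Gamma_3(A_j).$$
Here $A$ is a trigonometric polynomial, and each $A_j$ is a real multiple of one of the three-wave states above. Coefficients of either sign are absorbed because $\Gamma_3$ is cubic. In the hydrodynamic problem $A=0$ and only paragraph 9 is needed.

Put $A_*=\sum_j l^{2j/3}A_j(l^jx)$ for a large integer $l$. The rescaling preserves each $\Gamma_3(A_j)$. No sum of two or three wave vectors drawn from more than one summand vanishes, and $A_*$ shares no wave vector with $A$. Hence $\Gamma_3(A_*)=\sum_j\Gamma_3(A_j)$. Also $\Gamma_2(A_*)=0$, since $A_*$ contains only cosines.

For $U_t=t^{3/2}A+tA_*$ we conclude that $\Gamma(U_t)=t^3\Gamma_*+O(t^{7/2})$. ∎

Thus every non-zero homogeneous polynomial $\Pi$ satisfies the hypothesis of Lemma 2.

## 5. Instability of generic states

**12.** *Proof of Theorem 1.* By Lemma 3, a non-zero homogeneous polynomial $\Pi$ vanishes on all hyperbolic tensors in $\mathcal T_0$. By Lemmas 7 and 2, a generic flow is regular with $\Pi(\Gamma(V))\ne0$. The same then holds for $sV$, apart from the stated exceptional values of $s$. Lemma 1 gives instability. ∎

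An explicit example is
$$V=(1,1,-2)\cos(x_1-x_2)+(-2,1,1)\cos(x_2-x_3)+(1,1,1)\cos(x_1-x_3).$$
Up to the amplitudes of its waves, this is the flow of paragraph 9 with $r=1$. By (8), its cubic stress is a non-zero multiple of $(Sv')\odot e$, where $S=m\otimes m-n\otimes n$.

For a unit vector $\xi$ with $\xi\cdot e\ne0$, use $v'$ as a coordinate on $\xi^\perp$. Then $M(\xi)$ is a non-zero multiple of $(I-2\xi'\otimes\xi')S$. If $\xi'$ is parallel to $m+n$, the eigenvalues of this matrix are $\pm\sqrt{1-2|\xi'|^2}$. They are imaginary for $|\xi'|^2>1/2$. So this steady flow is unstable at all sufficiently small Reynolds numbers.

**13.** *Proof of Theorem 2.* By Lemma 5, a non-zero polynomial $\Pi_2$ on $\mathcal T_2$ vanishes on its hyperbolic tensors. The function $\Pi_2(\Gamma_2(U))$ is a continuous polynomial in $U$, and by (7) it is not identically zero. It is therefore non-zero for generic $U$, and then $\Gamma_2(U)$ is not hyperbolic.

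As $s\to0$, the state $sU$ is regular and $s^{-2}\Gamma(sU)\to\Gamma_2(U)$. Non-hyperbolicity is an open property, so Lemma 1 applies. ∎

*Proof of Theorem 3.* By Lemma 3, a non-zero homogeneous polynomial vanishes on the hyperbolic tensors that are not strictly hyperbolic. Multiply it by $\det\beta$ and by the discriminant of the pencil of the two conics. The discriminant is non-zero exactly when they meet transversally.

By Lemmas 7 and 2, a generic state is regular and this product does not vanish at its tensor. If the tensor is not hyperbolic, Lemma 1 applies. Otherwise it is strictly hyperbolic, and Lemma 4 applies. ∎

**14.** *Proof of Theorem 4.* The first assertion follows from Theorem 3.

Let $\Gamma_*$ be strictly hyperbolic and $\nu=\eta$. For all tensors near $\Gamma_*$ and all $\xi$, the matrices $M(\xi)$ have real spectra and eigenbases with condition number at most some $K$. By Lemma 7 there are non-empty open sets of states, with $\delta=\|U\|_\infty$ arbitrarily small, whose tensors are positive multiples of such tensors.

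For small $\delta$ and $\operatorname{Re}\lambda\ge0$, the operator $I-T_{\lambda,\kappa}$ is invertible. Since $\langle U\rangle=0$, the bounds of paragraph 1 give
$$\|\Gamma_{\lambda,\kappa}\|\le C\delta^2,\qquad\|\Gamma_{\lambda,\kappa}-\Gamma(U)\|\le C\delta^2(|\lambda|+|\kappa|).$$

Suppose a Bloch mode has $\operatorname{Re}\lambda\ge0$. Its mean $c$ is non-zero and satisfies (3). If $\kappa=0$, then $\lambda=0$. If $\kappa\neq0$, then
$$|\lambda|\le\big|\lambda+\nu|\kappa|^2\big|\le C\delta^2|\kappa|.$$
So $\lambda+\nu|\kappa|^2$ is an eigenvalue of a matrix within $C\delta^2|\kappa|^2$ of $iM(\kappa)$. In an eigenbasis of $M(\kappa)$ this gives
$$\operatorname{Re}\lambda+\nu|\kappa|^2\le CK\delta^2|\kappa|^2,$$
which is impossible for small $\delta$. Every $2\pi N$-periodic mode is a finite sum of Bloch modes with the same $\lambda$, so none of them grows. ∎

Thus, to prove generic instability for MHD states of all amplitudes it is necessary and sufficient to show that the $4\times4$ matrix $M(\xi)$ cannot have simple real eigenvalues for all $\xi\ne0$. This question does not involve $\nu$, $\eta$ or the auxiliary problems.
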